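\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\dd}{\mathbb D}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\capa}{cap}

\title{The energy of Runge approximation for pseudo-holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gournay's Runge theorem approximates a pseudo-holomorphic map on part of a compact Riemann surface by global ones, and leaves open how much energy this takes. We show that if a very free sphere passes through every point of an almost complex manifold, then precision $\delta$ on $K\subset U$ is reached with energy at most $(\sigma+o(1))\capa(K,U)\log(1/\delta)$. Here $\capa$ is the condenser capacity and $\sigma$ is the least energy per order of vanishing of a suitably regular sphere. The approximants depend continuously on the data and can interpolate jets, at cost $\sigma+o(1)$ per order. For every complex manifold, $\sigma$ is the best constant in this statement. For $\cp^2$ with any tame almost complex structure, for Grassmannians and for cubic threefolds, we obtain the exact asymptotics of the minimal energy in the worst case.
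\end{abstract}

\section{Introduction}

Runge's theorem approximates holomorphic functions by rational ones, and Walsh's theorem says how large their degree must be. Gournay \cite{Gou} extended the first result to pseudo-holomorphic maps from a compact Riemann surface to an almost complex manifold with many spheres. He asked for the least energy of such an approximation \cite[\S1.2]{Gou}. The aim of this article is to give the corresponding extension of Walsh's theorem, with its sharp constant. The proof does not rely on \cite{Gou} and needs less from the target.

\subsection{Problem, hypothesis and results}

{\bf Basic notions.} Throughout, $(M,J)$ is a smooth almost complex manifold of real dimension $2n>0$, possibly non-compact, and $\Sigma$ is a compact connected Riemann surface. Fix a $2$-form $\omega$ on $M$, not necessarily closed, with $\omega(X,JX)>0$ for $X\ne0$. It determines a Hermitian metric with distance $d$. The energy of a $J$-holomorphic map $h$ is $E(h)=\int h^*\omega$. Spaces of $J$-holomorphic maps carry the compact-open topology, which coincides with the $C^\infty$ topology \cite{Sik}. For a non-empty compact subset $K$ of an open set $U\subsetneq\Sigma$, put
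\[
\capa(K,U)=\inf\Big\{\frac1{2\pi}\int|d\varphi|^2\ :\ \varphi\in C_c^\infty(U),\ \varphi=1\text{ near }K\Big\}.
\]
For concentric discs of radii $\rho<1$ and $1$, this is $1/\log(1/\rho)$.

{\bf Problem.} Let $f:U\to M$ be $J$-holomorphic. We look for a $J$-holomorphic map $h:\Sigma\to M$, of energy as small as possible, that is $\delta$-close to $f$ on $K$. We may also require $h$ to \emph{agree with $f$ along} an effective divisor $Z$. This means that $d(h,f)=O(|z|^l)$ at each point of multiplicity $l$, where $z$ is a coordinate centred there.

{\bf Hypothesis.} A \emph{sphere at $m$} is a $J$-holomorphic map $v:\cp^1\to M$ with $v(0)=m$. We write $y$ for the affine coordinate and $D_v$ for the linearization of $\db_J$ at $v$.

\begin{definition}
A sphere $v$ at $m$ is \emph{$k$-regular} if $D_v$ is onto and, for each $0\le j\le k$ and $b\in T_mM$, its kernel contains a section $y^jb+o(|y|^j)$. It is \emph{very free} if it is $1$-regular. It is \emph{$k$-flat} if it is $k$-regular and $d(v(y),m)=O(|y|^{k+1})$.
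\end{definition}

For integrable $J$, a sphere is $k$-regular exactly when all summands of $v^*TM$ have degree at least $k$, so ``very free'' has its usual meaning. Our hypothesis is that there is a very free sphere at every point. Let $e(m)$ and $e_k(m)$ be the infima of the energies of very free and of $k$-flat spheres at $m$. For $L\subset M$ put
\[
\sigma(L)=\inf_{k\ge1}\ \frac1k\,\sup_{m\in L}e_k(m),
\]
and write $\sigma(m)=\sigma(\{m\})$. Lemma \ref{cover} gives
\begin{equation}\label{sigmae}
\sigma(L)\le\sup_{m\in L}e(m).
\end{equation}
Very free spheres can be deformed to all nearby points, so $e$ is upper semicontinuous. Hence $\sigma(L)$ is finite when $L$ is relatively compact.

\begin{theorem}\label{main}
Suppose that $(M,J)$ has a very free sphere at every point. Let $K\subset U\subsetneq\Sigma$ be as above. Let $f_0:U\to M$ be $J$-holomorphic, and assume that its restriction to each compact subset of $U$ extends continuously to $\Sigma$. Let $s>\sigma(f_0(U))$ and $\kappa>\capa(K,U)$.

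Then there are a constant $C$ and a neighbourhood $\mathcal N$ of $f_0$, among $J$-holomorphic maps $U\to M$, with the following property. For every $\delta\in(0,1)$ and every effective divisor $Z$ supported in $K$, there is a continuous map $f\mapsto h_f$ from $\mathcal N$ to the $J$-holomorphic maps $\Sigma\to M$ such that $h_f$ agrees with $f$ along $Z$ and
\[
\sup_Kd(h_f,f)<\delta,\qquad E(h_f)\le s\big(\deg Z+\kappa\log(1/\delta)\big)+C.
\]
\end{theorem}

One can always make $\sigma(f_0(U))$ finite by shrinking $U$. For complex manifolds, neither term of the bound admits a smaller constant.

\begin{theorem}\label{sharp}
Let $J$ be integrable and $m\in M$. Let $\Sigma=\cp^1$, $U=\{|y|<1\}$ and $K=\{|y|\le\rho\}$ with $0<\rho<1$. Let $\mathcal N$ be a neighbourhood of the constant map $m$, and let $s,C$ be constants. Each of the following conditions implies $s\ge\sigma(m)$.
\begin{enumerate}
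\item[(a)] For every $\delta\in(0,1)$ there is a continuous map $f\mapsto h_f$ from $\mathcal N$ to the holomorphic maps $\Sigma\to M$, with $\sup_Kd(h_f,f)<\delta$ and $E(h_f)\le s\capa(K,U)\log(1/\delta)+C$.
\item[(b)] For every $N$, each $f\in\mathcal N$ agrees along $N[0]$ with a sphere of energy at most $sN+C$.
\end{enumerate}
\end{theorem}

We can also allow arbitrary choices of approximants. Let $O$ be a sufficiently small ball centred at $m$, and define the minimal energy in the worst case by
\[
\mathsf E(\delta)=\sup_{f:U\to O}\ \inf\big\{E(h)\ :\ h:\Sigma\to M,\ \sup_Kd(h,f)<\delta\big\},
\]
where $f$ and $h$ are $J$-holomorphic.

\begin{theorem}\label{worst}
Suppose that $(M,J)$ has a very free sphere at every point, and that $K$ and $\overline U\ne\Sigma$ are compact surfaces with smooth boundary. There is $c>0$, depending only on $(M,J,\omega,m)$, such that
\[
c\,\capa(K,U)\le\liminf_{\delta\to0}\frac{\mathsf E(\delta)}{\log(1/\delta)}\le\limsup_{\delta\to0}\frac{\mathsf E(\delta)}{\log(1/\delta)}\le\sigma(\overline O)\capa(K,U).
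\]
Suppose moreover that $M$ is closed and $d\omega=0$. Let $H$ be Poincar\'e dual to $[\omega]$, and assume that $H$ is an effective divisor (with $J$ integrable) or an embedded $J$-holomorphic curve (with $n=2$). Then $c$ can be taken to be the multiplicity of $H$ at $m$.
\end{theorem}

The two sides agree in the examples below. For a general target and discontinuous choices of approximants, we determine the order of $\mathsf E(\delta)$ but not its exact constant.

{\bf Related works.} For maps from plane domains to $\cp^1$, the rate $\exp(-N/\capa)$ in degree $N$ is Walsh's theorem \cite{Wal,Bag}, and its sharpness is due to Levin and Tikhomirov \cite{LT}. Gournay's theorem \cite{Gou} concerns compact $M$ with regular $J$ and the ``double tangent property''. It gives no energy bound and no interpolation. Its method of grafting spheres goes back to Donaldson \cite{Don}.

In the integrable case much more is known qualitatively. Interpolation of jets on rationally connected varieties is due to Koll\'ar--Miyaoka--Mori (see \cite[IV.3.9]{Kol}) and Hassett--Tschinkel \cite{HT}. Benoist and Wittenberg \cite{BW} proved approximation for rationally simply connected varieties. Du, Guo and Xie \cite{DGX} proved approximation with interpolation for all smooth projective rationally connected varieties and for families of them, settling a conjecture of Alarc\'on and Forstneri\v c \cite{AF}. See \cite{Wu} for real curves, and Beraldo \cite{Ber} for families of spheres. To our knowledge, the constant in Theorem \ref{main} is new already for projective manifolds.

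\subsection{Examples and consequences}

{\bf Examples.} Theorem \ref{main} applies to every smooth projective rationally connected variety \cite[IV.3.9]{Kol}. By compactness and the implicit function theorem, it also applies to all almost complex structures close enough to such a complex structure.

\begin{corollary}
For $\Sigma$, $K$, $U$ as in Theorem \ref{worst}, one has
\[
\mathsf E(\delta)\sim c\,\capa(K,U)\log(1/\delta)\qquad(\delta\to0)
\]
in the following cases, where $[\omega]$ is the hyperplane class:
\begin{enumerate}
\item[(a)] $\cp^2$ with any $J$ tamed by the Fubini--Study form, and $c=1$;
\item[(b)] the Grassmannian of $a$-planes in $\cc^{a+b}$, with $1\le a\le b$, and $c=a$;
\item[(c)] a smooth cubic threefold, with $m$ a general point, and $c=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{sigmae} and Theorem \ref{worst}, it suffices to find very free spheres of degree $c$ at the points near $m$, and a hypersurface $H$ of multiplicity $c$ at $m$.

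(a) An embedded $J$-line passes through each point \cite{Gro}, and it serves as $H$. The operator $D^{[2]}$ of Lemma \ref{twist} is an extension of operators on line bundles of degrees $0$ and $-1$. These are onto \cite{HLS}, so the line is very free.

(b) The planes spanned by $e_i+ye_{a+i}$, $1\le i\le a$, form a sphere of degree $a$ with $v^*TM=\mathcal O(2)^{a^2}\oplus\mathcal O(1)^{a(b-a)}$. A maximal minor in the standard affine chart defines $H$.

(c) Two general points lie on a conic, so there are very free conics at general points. Take for $H$ the tangent hyperplane section.
\end{proof}

{\bf On the hypothesis.} The double tangent property of \cite{Gou} is stated for a dense set of tangent vectors. It is used there with uniform bounds on the differentials of the spheres, so that in the limit every tangent vector is realized. The regularity needed to glue two spheres (see \cite{Gou2}), applied to two copies of one sphere, is $0$-regularity. Part (a) below shows that these assumptions imply ours. Part (b) shows that ours is necessary for interpolation in complex manifolds. Part (c) shows that in general some regularity is indispensable.

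\begin{proposition}\label{hyp}
Let $\mathcal R\subset T_mM$ be the set of derivatives at $0$ of spheres at $m$.
\begin{enumerate}
\item[(a)] If the derivatives of the $0$-regular spheres at $m$ cover a set of positive measure, there is a very free sphere at $m$.
\item[(b)] If $J$ is integrable and $\mathcal R$ has positive measure, there is a very free sphere at $m$.
\item[(c)] On $S^6$ with its octonionic structure, $\mathcal R=T_mS^6$ for all $m$, yet some $J$-holomorphic disc is not a limit of spheres.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The $0$-regular spheres at $m$ form a second countable manifold. The regular points of the map $v\mapsto\partial_yv(0)$ are the very free spheres, so Sard's theorem applies.

(b) This is the case $N=1$ of Lemma \ref{sard}.

(c) Each tangent vector lies in an associative $3$-plane, which cuts out a $J$-holomorphic sphere. Every $J$-holomorphic sphere is harmonic, so by Calabi \cite{Cal} it satisfies $(\partial^3v,\partial^3v)=0$ for the complex bilinear product on $\cc^7$. Let $\zeta=e^{2\pi i/3}$ and
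\[
u(t)=3^{-1/2}\big(\exp(2i\operatorname{Re}\zeta^jt)\big)_{j=0,1,2}.
\]
This map parametrizes the link of a special Lagrangian cone \cite{HL}, so it is $J$-holomorphic for a suitable isometric embedding $\cc^3\subset\mathbb R^7$. It has $(\partial^3u,\partial^3u)=1$.
\end{proof}

\subsection{Outline of the proof}

We fix a divisor $Z$ of large degree $N$ and construct $h$ that agrees with $f$ along $Z$ and stays near $f$ on a large domain $W\Subset U$. As in Walsh's argument, the error then decays like the exponential of the Green potential of $Z$. A good choice of $Z$ produces the capacity.

{\bf The grafts.} A $k$-flat sphere supplies $J$-holomorphic discs whose boundary loops imitate any small meromorphic map with a pole of order at most $k$ (\S\ref{sgraft}). Thus such a pole can be replaced by a disc of energy about $e_k$. For $k=1$ and integrable $J$, flat spheres appear in \cite{DGX} and as the neutral bubbles of \cite{Ber}.

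{\bf The approximate solution.} We extend $f$ to a smooth map $g$ and cancel $\db_Jg$ on average with simple poles on a grid. This step follows \cite{Don,Gou}, and we remove the cokernel by varying the residues, as in \cite[\S1.5]{Ber}. Only $O(\sqrt N)$ grafts are used here.

{\bf Interpolation.} We seek the correction in the form $B\zeta$. The function $B$ vanishes on $Z$ and has $N/k$ poles of order $k$ along $\partial W$. The grafts at these poles account for the leading term of the energy.

{\bf Norms.} The gradient of $B$ has size $N$ in a layer of width $1/N$ around $\partial W$, which is too large in $L^p$. With a Muckenhoupt weight vanishing along $\partial W$, its norm is only $O(N^{2/p})$. For large $p$, both families of grafts can then be handled by one contraction.

\section{Analytic tools}

We use the standard theory of Cauchy--Riemann operators and $J$-holomorphic maps from \cite{MS}.

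\subsection{Regular and flat spheres}

For a sphere $v$ write $D_v=\db+A$, where $\db$ is a holomorphic structure on $v^*TM$ and $A$ is antilinear. Regard $y$ as a section of $\mathcal O(1)$. On $v^*TM\otimes\mathcal O(-j)$ define
\[
D^{[j]}\zeta=y^{-j}D_v(y^j\zeta)=\db\zeta+(\bar y/y)^jA\zeta .
\]
This is a Fredholm operator $W^{1,p}\to L^p$ for any $p>2$. In particular it is onto as soon as its range is dense.

\begin{lemma}\label{twist}
The sphere $v$ is $k$-regular if and only if $D^{[k+1]}$ is onto.
\end{lemma}

\begin{proof}
Suppose $v$ is $k$-regular. Let $F$ be a smooth form vanishing near $0$, and solve $D_v\xi=F$. The lowest Taylor term of $\xi$ at $0$ is holomorphic. By subtracting elements of the kernel we can thus arrange $\xi=O(|y|^{k+1})$. The bounded section $y^{-k-1}\xi$ solves the twisted equation away from $0$, hence across $0$, and lies in $W^{1,p}$. So the range is dense.

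Conversely, suppose $D^{[k+1]}$ is onto. The range of $D_v$ contains all forms vanishing near $0$, so $D_v$ is onto. Given $j\le k$ and $b$, solve $D^{[j]}\zeta=0$ with $\zeta(0)=b$ on a small disc. Cut off $y^j\zeta$ and correct it by an element of $y^{k+1}W^{1,p}$. The result is the required element of $\ker D_v$.
\end{proof}

\begin{lemma}\label{cover}
If $v$ is very free and $l\ge2$, some cover of $v$ of degree $l$ is $(l-1)$-flat. Hence $e_k\le(k+1)e$.
\end{lemma}

\begin{proof}
Consider the cyclic cover $y=\pi(x)=\lambda x^l/(1-x^l)$, with $\lambda>0$ small. It is branched at $x=0,\infty$, and $x^l=y/(y+\lambda)$. We must show that the operator $D^{[l]}$ of $v\circ\pi$ is onto.

For $0\le j<l$, the section $q_j=x^jy(y+\lambda)$ of $\pi^*\mathcal O(2)$ is holomorphic, divisible by $x^l$, and non-zero for $x\ne0,\infty$. Decomposing under the deck group, we can write any smooth form vanishing near $0$ and $\infty$ as $\sum q_j\pi^*F_j$. With $j+j'\equiv0\bmod l$,
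\[
D_{v\circ\pi}\sum_jq_j\pi^*\zeta_j=\sum_jq_j\pi^*\big(\db\zeta_j+\theta_jA\zeta_{j'}\big),\qquad\theta_j=\overline{q_{j'}}/q_j .
\]
Here $\theta_j$ is a function of $y$, of modulus $|y/(y+\lambda)|^{(j'-j)/l}$, and $|j'-j|\le l-2$. As $\lambda\to0$, it converges to $(\bar y/y)^2$ pointwise for $y\ne0$, and in $L^p$ if $p>2$ is close to $2$. So the system on the right converges in operator norm.

Use the unknowns $\zeta_j+\zeta_{j'}$ and $i(\zeta_j-\zeta_{j'})$ when $j\ne j'$. The limit system becomes a direct sum of copies of the operator $D^{[2]}$ of $v$, which is onto. Hence the system is onto for small $\lambda$, and $D^{[l]}$ has dense range.
\end{proof}

\subsection{The grafts}\label{sgraft}

Fix $p>2$. Let $\dd$ be the closed unit disc, with coordinate $t$. Let $\Hs$ be the Banach space of boundary values of $W^{1,p}(\dd,\cc^n)$. Denote by $\Hs_k$ the subspace with Fourier modes $\ge-k$, and by $\Pi_k=t^{-k}\Pi_0t^k$ the projection onto it.

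The Cauchy transform $\mathcal C:L^p(\dd)\to W^{1,p}(\dd)$ is a bounded right inverse of $\db$, and its boundary values have only negative modes. Therefore
\begin{equation}\label{cauchy}
(1-\Pi_0)V=\mathcal C\db V\quad\text{on }\partial\dd,
\end{equation}
and the $\Pi_k$ are bounded. The Cauchy transform of a radial function is a multiple of $1/t$ on $\partial\dd$.

We trivialize $TM$ locally as a Hermitian bundle. In the chart $\exp_m$, the operator $\db_J$ becomes
\begin{equation}\label{chart}
\Lambda_m(V)=\db V+S_m(V)\,dV,\qquad S_m(0)=0,
\end{equation}
with $S$ smooth. When a quantity depends on specified parameters, we say that it is $O_1(c)$ if it and its first derivative in these parameters are both $O(c)$.

\begin{lemma}\label{graft}
Let $v$ be a $k$-flat sphere at $m_0$, with $k\ge1$ and $E(v)<E_1$. Put $\gamma=1/(2k+1)$. There is a neighbourhood $O_0$ of $m_0$ such that the following holds for all small $\eps>0$. There is a continuous family of $J$-holomorphic discs $u_{m,a}\in W^{1,p}(\dd,M)$, indexed by $m\in O_0$ and $a\in\Hs_k$ with $\|a\|<\eps$, of energy less than $E_1$, such that
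\[
u_{m,a}|_{\partial\dd}=\exp_m\big(a+R(m,a)\big),\qquad R=O_1(\eps^{1+\gamma})\ \text{ in }\Hs .
\]
The parameters are $(m,a/\eps)$.
\end{lemma}

\begin{proof}
Put $\lambda=\eps^{2\gamma}$, so that $\eps=\lambda^{k+1/2}$. We identify $\dd$ with $\{|y|\ge\lambda\}\subset\cp^1$ by $y=\lambda/t$. Write
\[
a=\sum_{j=0}^kc_jt^{-j}+a_+(t),
\]
where $a_+$ is holomorphic in the disc and $a_+(0)=0$.

\emph{The polar part.} By $k$-regularity there is a smooth family of spheres $v_{m,b}$, with $v_{m_0,0}=v$, such that $V=\exp_m^{-1}v_{m,b}$ satisfies $\partial_y^jV(0)=j!\,b_j$ for $0\le j\le k$. Take $b_j=c_j\lambda^{-j}=O_1(\lambda^{1/2})$.

Let $P$ be the Taylor polynomial of order $k$ of $y\mapsto V(\lambda y)$. Its holomorphic part is $\sum c_jy^j$. It is small because $v$ is flat, and it satisfies $\db P=-S_m(P)dP$ modulo terms of order $k$. The right side vanishes to second order in $P$. By the implicit function theorem, the other coefficients of $P$ are smooth functions of $(m,c)$ vanishing to second order at $c=0$. Taylor's formula now gives, in $C^2(\partial\dd)$,
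\begin{equation}\label{polar}
V(\lambda/t)=\sum_{j=0}^kc_jt^{-j}+O_1(\eps^2+\lambda^{k+1}).
\end{equation}

\emph{The holomorphic part.} Let $\chi$ be a fixed cut-off function, equal to $1$ near $y=0$ and supported in a small disc $\{|y|<y_0\}$. Put $\alpha(y)=a_+(\lambda/y)$ on $\mathcal A=\{\lambda<|y|<y_0\}$. The Schwarz lemma gives $|\alpha|\le C\eps\lambda/|y|$. For $|y|\ge2\lambda$ we also have $|d\alpha|\le C\eps\lambda/|y|^2$, while for $|y|\le2\lambda$ we can rescale the $W^{1,p}$ bound on $a_+$. Thus, on $\mathcal A$,
\begin{equation}\label{alpha}
\|\alpha\|_{p}+\big\||y|\,d\alpha\big\|_p\le C\eps\lambda^{2/p},\qquad\|\alpha\|_\infty+\|d\alpha\|_p\le C\lambda^{1/2}.
\end{equation}
For a small $W^{1,p}$ section $\xi$ along $v_{m,b}$ with $\xi(0)=0$, put $v^\xi=\exp_{v_{m,b}}\xi$ and $V^\xi=\exp_m^{-1}v^\xi$. We solve on the whole sphere the equation
\begin{equation}\label{spheq}
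\db_Jv^\xi+\one_{\mathcal A}\big(\Lambda_m(V^\xi+\chi\alpha)-\Lambda_m(V^\xi)\big)=0,
\end{equation}
whose second term is read in the chart. At $\xi=0$ the left side is supported in $\mathcal A$, where it equals
\[
\alpha\,\db\chi+\big(S_m(V+\chi\alpha)-S_m(V)\big)dV+S_m(V+\chi\alpha)\,d(\chi\alpha).
\]
On $\mathcal A$ we have $V+\chi\alpha=O_1(|y|)$, since $V(0)=c_0$ and $\eps\le\lambda\le|y|$. By \eqref{alpha}, this expression is therefore $O_1(\eps\lambda^{2/p})$ in $L^p$.

Again by \eqref{alpha}, the second term of \eqref{spheq} has derivative $O(\lambda^{1/2})$ in $\xi$. The second derivatives of the left side in $\xi$ and the parameters are uniformly bounded. Finally, $D_v$ is onto from the sections vanishing at $0$. The implicit function theorem, applied on a fixed complement of its kernel there, gives a solution $\xi=O_1(\eps\lambda^{2/p})$ in $W^{1,p}$.

\emph{Conclusion.} Define $u_{m,a}$ to be $\exp_m(V^\xi+\chi\alpha)$ on $\mathcal A$, and $v^\xi$ for $|y|\ge y_0$. It is $J$-holomorphic by \eqref{spheq}. Its energy is less than $E_1$ if $O_0$ and $\eps$ are small. Since $V^\xi-V$ vanishes at $0$, its rescaling by $\lambda$ is $O_1(\eps\lambda^{2/p}\lambda^{1-2/p})=O_1(\eps\lambda)$ in $W^{1,p}(\dd)$. Together with \eqref{polar}, this gives $R=O_1(\eps\lambda^{1/2})=O_1(\eps^{1+\gamma})$.
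\end{proof}

\subsection{Weighted norms and the linear equation}\label{snorm}

Let $\mathcal E$ be a holomorphic vector bundle on $\Sigma$, with a metric and a connection. Let $\Gamma\subset\Sigma$ be a smooth closed curve, possibly disconnected, and let $d_\Gamma$ be the distance to it. For $p>4$ and $N\ge1$, define norms on sections $\zeta$ and $(0,1)$-forms $F$ by
\[
w=(d_\Gamma+1/N)^{1-3/p},\qquad\|\zeta\|_X=\|\zeta\|_\infty+\|w\nabla\zeta\|_p,\qquad\|F\|_Y=\|wF\|_p.
\]
For each $N$, the spaces $X$ and $Y$ are $W^{1,p}$ and $L^p$ with equivalent norms. Let $\mathcal V$ be the space of $C^1$ forms supported in a fixed closed disc. Let $\beta_r$ be uniformly bounded real functions on that disc, converging weakly to $1$ as $r\to0$.

\begin{lemma}\label{linear}
For each $C_0$ there are $C$ and $r_0$ such that, for $r<r_0$, $N\ge1$ and every real-linear zero-order term $A$ with $\|A\|_\infty\le C_0$, the operator
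\[
X\times\mathcal V\to Y,\qquad(\zeta,\nu)\mapsto\db\zeta+A\zeta-\beta_r\nu
\]
has a linear right inverse of norm at most $C$.
\end{lemma}

\begin{proof}
We first treat the unweighted norms of $W^{1,p}$ and $L^p$. If the claim fails, it fails along a sequence $(A_i,r_i)$ with $r_i\to0$ and $A_i\rightharpoonup A$. By the similarity principle \cite[\S2.3]{MS}, no non-zero element of the cokernel of $\db+A$ vanishes on an open set. Hence $(\zeta,\nu)\mapsto\db\zeta+A\zeta-\nu$ is onto with $\nu$ in some finite-dimensional subspace $\mathcal V_0$.

Restrict the operators of the sequence to a closed complement of the kernel of this map in $W^{1,p}\times\mathcal V_0$. They then have index zero. Suppose that unit vectors $(\zeta_i,\nu_i)$ in this complement had images tending to zero. A subsequence would converge weakly and uniformly to an element of the kernel, hence to $0$. The elliptic estimate for $\db$ would then give convergence to $0$ in norm, which is absurd. So the restricted operators have uniformly bounded inverses for large $i$, a contradiction.

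Now let $T$ be a parametrix with $\db T=1-P$, where $P$ is smoothing. Its kernel is $O(|x-x'|^{-1})$, and $\nabla T$ is a Calder\'on--Zygmund operator. Since $0<p-3<p-1$, the weights $w^p$ have uniformly bounded $A_p$ constants. Thus $\|w\nabla TF\|_p\le C\|F\|_Y$ by Coifman--Fefferman \cite{CF}.

H\"older's inequality gives $\|TF\|_\infty+\|PF\|_\infty\le C\|F\|_Y$. Indeed, with $p'=p/(p-1)$, the integral of $(|x-x'|^{-1}d_\Gamma(x')^{3/p-1})^{p'}$ over $x'$ is bounded, because $(1-3/p)p'<1$ and $(2-3/p)p'<2$. To solve for a right side $F$, put $\zeta=TF+\zeta'$ and apply the unweighted result to $PF-ATF$.
\end{proof}

\subsection{Green potentials}

In this subsection $W$ is an open set with real-analytic boundary $\Gamma$ and $\overline W\ne\Sigma$. Its Green function is normalized by $G\le0$ and $G(x,x')=\log|x-x'|+O(1)$. For an effective divisor $Z$ in $W$, put $G_Z=\sum_{x'\in Z}G(\cdot,x')$. The first lemma is classical.

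\begin{lemma}\label{capacity}
\begin{enumerate}
\item[(a)] If $\kappa>\capa(K,U)$, there are $W$ with $K\subset W\Subset U$ and an effective divisor $Z_0\ne0$ in $W$ such that $G_{Z_0}\le-\deg Z_0/\kappa$ on $K$.
\item[(b)] Let $K,U$ be as in Theorem \ref{worst} and $0<\kappa<\capa(K,U)$. There are $W\supset\overline U$ and an effective divisor $Z_0\ne0$ in the interior of $K$ such that $G_{Z_0}>-\deg Z_0/\kappa$ on $\partial K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), choose $W$ and a smoothly bounded compact neighbourhood $K_1$ of $K$ with $\kappa_1:=\capa(K_1,W)<\kappa$. In (b), shrink $K$ slightly to $K_1$ and enlarge $U$ slightly to $W$, so that $\kappa_1>\kappa$.

Consider the function equal to $-1/\kappa_1$ on $K_1$, to $0$ on $\Gamma$, and harmonic in between. It is the Green potential of a probability measure on $\partial K_1$. Approximate this measure by atomic ones with rational masses. The potentials converge uniformly away from $\partial K_1$, and clearing denominators gives $Z_0$.
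\end{proof}

Fix a compact set $K'\subset W$ and an integer $k\ge1$. The functions $G(\cdot,x')$, $x'\in K'$, extend by reflection to a thin two-sided collar of $\Gamma$ disjoint from $K'$. Let $W_1$ be the union of $W$ and this collar.

\begin{lemma}\label{blaschke}
Let $Z$ be an effective divisor in $K'$ whose degree in each component of $W$ is divisible by $k$. There is a holomorphic function $b$ on $W_1$, with divisor $Z$, that has a $k$-th root on the collar. The function $\log|b|-G_Z$ is bounded in $C^2$ independently of $Z$.
\end{lemma}

\begin{proof}
The form $2\partial G_Z$ has integer residues and imaginary periods. For each component of $\overline W$, take a basis of its first homology containing all boundary curves but one. On an open Riemann surface, holomorphic $1$-forms have arbitrary periods \cite[\S28]{For}. So we can choose, in a fixed bounded set, a holomorphic form $\theta$ near $\overline W_1$ with imaginary periods such that $2\partial G_Z+\theta$ has periods in $2\pi ik\mathbb Z$ on the basis curves. By the residue theorem the same holds on the remaining boundary curves. Take $b=\exp\int(2\partial G_Z+\theta)$, suitably normalized.
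\end{proof}

Call $Z$ \emph{$c_0$-admissible} if, in addition, its degree in each component of $W$ is at least $c_0N$, where $N=\deg Z$. We measure discs near $\Gamma$ in a fixed local holomorphic coordinate $z$.

\begin{lemma}\label{B}
Let $Z$ be $c_0$-admissible and $N$ large. There are a function $B:\Sigma\to\cc\cup\{\infty\}$ and $N/k$ discs of radius $c/N$, within distance $C/N$ of $\Gamma$ and with disjoint doubles, such that:
\begin{enumerate}
\item[(a)] $B=1$ outside $W_1$, and $|B|\le Ce^{G_Z}$ on $K'$;
\item[(b)] away from its finitely many zeros and poles, $B$ is smooth and $|\db B|\le C|B|$;
\item[(c)] in the unit coordinate $t$ of each disc, $t^kB$ is holomorphic and $C^{-1}\le|t^kB|\le C$ for $|t|\le2$;
\item[(d)] on the complement of the discs, $|B|\le C$ and $\|w\,dB\|_p\le CN^{2/p}$.
\end{enumerate}
The constants $c,C$ do not depend on $Z$.
\end{lemma}

\begin{proof}
Let $\phi=b^{1/k}$ on the collar. By Hopf's lemma and admissibility, if the collar is thin, the outward derivative of $G_Z$ on it lies between $cN$ and $CN$. Also $G_Z\le-cNd_\Gamma$ in $W$. Hence $|(\log\phi)'|\asymp N$ and $|(\log\phi)''|\le CN$.

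It follows that the solutions of $\phi=1$ lie within $C/N$ of $\Gamma$, are simple, and are separated by a fixed multiple of $1/N$. There are $N/k$ of them by the argument principle. Centre the discs at these points, with $c$ small. Outside the discs, $|\phi-1|\ge C^{-1}\max(1,|\phi|)$.

Let $\chi$ be a cut-off function supported in the collar and equal to $1$ near $\Gamma$. Set
\[
B=\frac{b}{(\chi\phi-1)^k}\ \text{ on }W,\qquad B=(1-\chi/\phi)^{-k}\ \text{ on }\Sigma\setminus W.
\]
Near $\Gamma$ both formulas give $(\phi/(\phi-1))^k$. On the support of $d\chi$, $\phi$ is exponentially small inside $W$, and $1/\phi$ is exponentially small outside. This proves (a), (b), (c) and the bound on $B$. Cauchy's estimates give $|dB|\le CNe^{-cNd_\Gamma}$ outside the discs. Finally,
\[
\int_0^\infty N^pe^{-cpN\ell}(\ell+1/N)^{p-3}\,d\ell\le CN^2. \qedhere
\]
\end{proof}

\section{Constructing the approximation}

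\subsection{Reduction to interpolation}

\begin{proposition}\label{interp}
Let $M,f_0,s$ be as in Theorem \ref{main}. Let $W\Subset U$ have real-analytic boundary $\Gamma$, and let $K'\subset W$ be compact and meet every component of $W$. There are $k\ge1$ and a neighbourhood $\mathcal N$ of $f_0$ with the following property. For each $c_0>0$ there is $N_0$ such that every $c_0$-admissible divisor $Z$ in $K'$ of degree $N\ge N_0$ admits a continuous family of $J$-holomorphic maps $h_f:\Sigma\to M$, $f\in\mathcal N$, with
\[
d(h_f,f)\le\tfrac12e^{G_Z}\ \text{ on }K',\qquad E(h_f)\le sN.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Take $W$ and $Z_0$ from Lemma \ref{capacity}(a). Let $K'$ be a compact neighbourhood of $K\cup\operatorname{supp}Z_0$ meeting each of the $q$ components of $W$. Choose $s'>\sigma(f_0(U))$ and $\eps>0$ with $s'(1+q\eps)<s$. We apply the proposition with $s'$ and $c_0=(\eps^{-1}+2q)^{-1}$, and may assume $N_0\ge k$.

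Put $Z'=Z+lZ_0$, where $l=\lceil\kappa\log(1/\delta)/\deg Z_0\rceil$, and let $N'=\deg Z'$. Then $G_{Z'}\le\log\delta$ on $K$. In each component add between $\eps N'+N_0$ and $\eps N'+N_0+k$ points of $K'$, making the degree there divisible by $k$. This only lowers the potential. The new divisor is $c_0$-admissible, and its degree lies between $N_0$ and $(1+q\eps)N'+C$. The proposition gives all the assertions.
\end{proof}

The rest of this section proves the proposition. Choose $k$ and $s_1<s$ with $e_k<ks_1$ on $f_0(U)$. The parameters are
\begin{equation}\label{param}
\gamma=\frac1{2k+1},\qquad p=80(2k+1),\qquad r=N^{-1/4},\qquad\eta=N^{-1/20}.
\end{equation}
Note that $N^{2/p}=\eta^{-\gamma/2}$ and $r^{1/4}=\eta^{5/4}$. All constants below are independent of $N$, $Z$ and $f$.

\subsection{The approximate solution}

Choose the collar and an open set $W_2$ so that $W_1\Subset W_2\Subset U$. Let $g_0:\Sigma\to M$ be smooth and equal to $f_0$ near $\overline W_2$. For $f$ in a small neighbourhood $\mathcal N$ of $f_0$, a cut-off gives a smooth map $g=g_f$ equal to $f$ on $W_2$. It depends continuously on $f$ and is close to $g_0$ in $C^{10}$.

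Use a connection preserving $J$ and the metric to identify $g^*TM$ with $\mathcal E=g_0^*TM$, and fix a holomorphic structure on $\mathcal E$. For a small section $\xi$, parallel transport turns $\db_J(\exp_g\xi)$ into
\[
\mathcal F(\xi)=\db\xi+T_1(x,\xi)\nabla\xi+T_0(x,\xi),\qquad T_1(x,0)=0,\quad T_0(x,0)=\mu(x).
\]
Here $T_0,T_1$ are smooth, and $\mu=\db_Jg$ vanishes on $W_2$.

Pick $x_0\in K'$. The open surface $\Sigma\setminus\{x_0\}$ has a holomorphic immersion $z$ into $\cc$ \cite{GN}, and $\mathcal E$ is holomorphically trivial over it \cite[\S30]{For}. We use $z$ and this trivialization to view sections and forms there as $\cc^n$-valued functions.

Let $\beta$ be a smooth real $5\mathbb Z[i]$-periodic function of mean $1$, supported in the unit discs around the lattice points and radial in each. There is a smooth periodic $\varpi$ with $\db\varpi=\beta-1$. Put
\[
\beta_r=\beta(z/r),\qquad\xi_0=r\,\varpi(z/r)\,\mu .
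\]
Then $\xi_0$ vanishes on $W_2$, and
\[
|\xi_0|\le Cr,\qquad|\nabla\xi_0|\le C,\qquad\db\xi_0=(\beta_r-1)\mu+O(r).
\]
Taylor's formula gives
\begin{equation}\label{expand}
\mathcal F(\xi_0+\xi)=\beta_r\mu+\db\xi+A\xi+\mathcal Q(\xi),
\end{equation}
where $A\xi=(\partial_\xi T_1(x,0)\xi)\nabla\xi_0+\partial_\xi T_0(x,0)\xi$, so that $\|A\|_\infty\le C$. The remainder has the form
\begin{equation}\label{rem}
\mathcal Q(\xi)=r\one_{\Sigma\setminus W_2}\,(q_1+q_2\nabla\xi)+q_3(\xi,\xi)+q_4(\xi,\nabla\xi).
\end{equation}
The coefficients $q_i$ depend on $(x,\xi)$. They and their first two derivatives in $\xi$ are uniformly bounded.

\subsection{Splitting the equation}

Take $B$ from Lemma \ref{B}, and call its $N/k$ discs the \emph{inner cells}. The \emph{outer cells} are the discs of radius $r$ centred on $z^{-1}(5r\mathbb Z[i])$ that meet $\Sigma\setminus W_2$. There are $O(r^{-2})$ of them. For large $N$ the doubles of all cells are disjoint, and those of outer cells miss $W_1$. Denote the cells by $\Delta_i$, their centres by $x_i$, and their complement by $\Sigma'$. Each cell has a unit coordinate $t$. Put $k_i=k$ for inner cells and $k_i=1$ for outer cells.

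Cover $f_0(\Gamma)$ by finitely many neighbourhoods from Lemma \ref{graft}, using $k$-flat spheres and $E_1=ks_1$. Cover $g_0(\Sigma)$ in the same way using $1$-flat spheres, which exist by Lemma \ref{cover}. To each cell assign one of these families, of order $k_i$, whose neighbourhood contains a ball of fixed radius around $g_0(x_i)$. Shrink $\mathcal N$ so that $g$ is much closer to $g_0$ than this radius.

By Lemma \ref{B}(b), the zero-order term $A_B=\db B/B+B^{-1}AB$ is uniformly bounded. Apply Lemma \ref{linear} to it, with $\mathcal V$ supported outside $\overline W_2$. The right inverse can be chosen continuously in $f$, with a uniform bound: do this locally by a Neumann series and then use a partition of unity on $\mathcal N$.

Our unknown is a form $F\in Y$ that vanishes on all cells and has $\|F\|_Y\le\eta$. From now on $O_1$ refers to the parameter $F/\eta$. The right inverse produces $(\zeta,\nu)=O_1(\eta)$ in $X\times\mathcal V$ with
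\begin{equation}\label{zeta}
\db\zeta+A_B\zeta=F+\beta_r\nu .
\end{equation}
Put $\xi=B\zeta$. Since $B=1$ on the support of $\nu$, equation \eqref{expand} becomes, away from the poles,
\begin{equation}\label{Fxi}
\mathcal F(\xi_0+\xi)=\beta_r(\mu+\nu)+BF+\mathcal Q(\xi).
\end{equation}
The first term on the right is supported in the outer cells. By Lemma \ref{B}(d), on $\Sigma'$ we have
\begin{equation}\label{xi}
\|\xi\|_\infty=O_1(\eta),\qquad\|\xi\|_X=O_1(N^{2/p}\eta).
\end{equation}
Here and below, $\|\cdot\|=O_1(c)$ means that the quantity inside is $O_1(c)$ for that norm.

Let $m_i=f(x_i)$ for inner cells, and $m_i=\exp_{g(x_i)}(\xi_0+\xi)(x_i)$ for outer cells. Set
\[
V_i=\exp_{m_i}^{-1}\exp_g(\xi_0+\xi),\qquad a_i=\Pi_{k_i}(V_i|_{\partial\Delta_i}).
\]
The next subsection shows that $a_i$ is small, so that Lemma \ref{graft} gives a disc $u_i=u_{m_i,a_i}$ on $\Delta_i$. Define the mismatch $\tau_i\in\Hs$ by
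\[
\exp_g(\xi_0+\xi+\tau_i)=u_i\quad\text{on }\partial\Delta_i .
\]
The change between the two exponential charts is smooth. Hence
\begin{equation}\label{tau}
\tau_i=M_i\big(R(m_i,a_i)-(1-\Pi_{k_i})V_i\big),
\end{equation}
where $M_i=O_1(1)$ is a multiplication operator on $\Hs$. Extend each $\tau_i$ to $\{1\le|t|\le2\}$ by a fixed bounded linear operator into $W^{1,p}$ maps vanishing on $|t|=2$. Let $\tau$ be the sum of these extensions.

Define $h\in W^{1,p}(\Sigma,M)$ by
\[
h=\exp_g(\xi_0+\xi+\tau)\ \text{ on }\Sigma',\qquad h=u_i\ \text{ on }\Delta_i .
\]
It is $J$-holomorphic in the cells. On $\Sigma'$ we have
\[
\mathcal F(\xi_0+\xi+\tau)=BF+(\db+A)\tau+\mathcal Q(\xi+\tau).
\]
So $h$ is $J$-holomorphic everywhere, and hence smooth, if $F$ is a fixed point of
\[
\Psi(F)=-\one_{\Sigma'}B^{-1}\big((\db+A)\tau+\mathcal Q(\xi+\tau)\big).
\]

\subsection{Estimating the mismatch}

\begin{lemma}\label{mismatch}
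For large $N$ the discs $u_i$ are defined, and $\tau=O_1(\eta^{1+\gamma/2})$ in the norm of $X$ on $\Sigma'$.
\end{lemma}

\begin{proof}
\emph{Inner cells.} Here $\xi_0=0$, $\nu=0$, $F=0$ and $w\asymp N^{-1+3/p}$. In the coordinate $t$,
\[
\|d\zeta\|_{L^p(\dd)}=O_1\big(N^{-1+2/p}N^{1-3/p}\eta\big)=O_1(\eta),
\]
and $\db\zeta=O_1(\eta/N)$ by \eqref{zeta}. By Lemma \ref{B}(c), $t^k\xi$ is $O_1(\eta)$ in $W^{1,p}(\dd)$, and $\db(t^k\xi)=O_1(\eta/N)$. So \eqref{cauchy} gives $(1-\Pi_k)\xi=O_1(\eta/N)$ in $\Hs$.

Identify $\mathcal E_{x_i}$ complex-linearly with $T_{m_i}M$. Then $V_i=\xi+O_1(1/N)$ in $\Hs$, because the cell has radius $c/N$. Lemma \ref{graft} applies with $\eps=C\eta$, and \eqref{tau} gives
\[
\tau_i=O_1(\eta^{1+\gamma}+1/N)=O_1(\eta^{1+\gamma}).
\]
On one annulus, $\|w\nabla\tau\|_p\le CN^{-1+3/p}N^{1-2/p}\|\tau_i\|$. Summing $p$-th powers over the $N/k$ annuli, we find that their contribution is $O_1(N^{2/p}\eta^{1+\gamma})=O_1(\eta^{1+\gamma/2})$.

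\emph{Outer cells.} Here $B=1$, $F=0$ and $w\asymp1$. The map $V_i$ is defined on the whole cell and vanishes at its centre. Since $\nabla\xi_0$ is bounded and $\nabla\xi=O_1(\eta)$ in $L^p$, rescaling gives
\[
V_i=O_1(\eps)\ \text{ in }W^{1,p}(\dd),\qquad\eps=Cr^{1-2/p}.
\]
So Lemma \ref{graft} applies with $k=1$, and $R(m_i,a_i)=O_1(\eps^{4/3})$. By \eqref{chart} and \eqref{Fxi}, in the coordinate $t$,
\[
\db V_i=r\,\Theta(x,m_i,V_i)\big(\beta(t)(\mu+\nu)+\mathcal Q(\xi)\big)-S_{m_i}(V_i)\,dV_i,
\]
where $\Theta$ is a smooth function with values in real-linear maps. The last term is $O_1(\eps^2)$ in $L^p$. Replacing $\Theta\cdot(\mu+\nu)$ by its value at the centre costs another $O_1(\eps^2)$. It leaves a constant vector times the radial function $\beta(t)$, whose Cauchy transform lies in $\Hs_1$. Thus \eqref{cauchy} and \eqref{tau} give
\[
\tau_i=O_1(\eps^{4/3})+\ell_i\big(\mathcal Q(\xi)|_{\Delta_i}\big),
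\]
with linear maps $\ell_i:L^p(\Delta_i)\to\Hs$ that are $O_1(r^{1-2/p})$.

On one annulus, $\|\nabla\tau\|_p\le Cr^{-1+2/p}\|\tau_i\|$. By \eqref{rem}, $\mathcal Q(\xi)=O_1(r+\eta^2)$ in $L^p(\Sigma\setminus W_1)$. Summing $p$-th powers over the $O(r^{-2})$ annuli gives a contribution
\[
O_1\big(r^{-1}\eps^{4/3}+r+\eta^2\big)=O_1(r^{1/4})=O_1(\eta^{5/4}),
\]
where we used $p\ge32$. Since $\gamma/2<1/4$, this is within the claimed bound. In both cases the sup norm of $\tau$ satisfies the same bound.
\end{proof}

\subsection{Contraction and energy}

By Lemma \ref{B}, $|B|\asymp1$ on the support of $\tau$. Therefore $B^{-1}(\xi+\tau)=O_1(\eta)$ in the sup norm. In each of the last two terms of \eqref{rem}, one undifferentiated factor absorbs $B^{-1}$. The first term of \eqref{rem} is supported where $B=1$. Using \eqref{xi} and Lemma \ref{mismatch}, we obtain
\[
\Psi(F)=O_1\big(\eta^{1+\gamma/2}+r+N^{2/p}\eta^2\big)=O_1(\eta^{1+\gamma/2})\quad\text{in }Y.
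\]
For large $N$, the map $\Psi$ sends the ball of radius $\eta$ among forms vanishing on the cells into itself, with Lipschitz constant $O(\eta^{\gamma/2})$. It is continuous in $f$. Hence it has a unique fixed point, continuous in $f$, and we let $h_f$ be the corresponding map $h$.

On $K'$ we have $h_f=\exp_f(B\zeta)$. So $d(h_f,f)\le C\eta e^{G_Z}\le\frac12e^{G_Z}$.

It remains to bound the energy. The inner cells contribute at most $(N/k)\,ks_1=s_1N$, and the outer cells contribute $O(r^{-2})=O(\sqrt N)$. With $1/q=1/2-1/p$, one has $\|w^{-1}\|_q\le CN^{1/2-2/p}$. H\"older's inequality and \eqref{xi} then give
\[
\|\nabla(\xi+\tau)\|_{L^2(\Sigma')}\le C\eta\sqrt N,
\]
so $\Sigma'$ contributes $O(1+\eta^2N)$. The total is $s_1N+o(N)$, which is at most $sN$ for large $N$. This proves Proposition \ref{interp}. \qed

\section{Lower bounds}

\subsection{Optimality of $\sigma$}

In this subsection $J$ is integrable, and we work in a holomorphic chart centred at $m$.

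\begin{lemma}\label{sard}
Let $N\ge1$. Suppose that for all $b$ in a subset of $\cc^n$ of positive measure there is a sphere $h=y^Nb+O(y^{N+1})$ of energy at most $E_1$. Then one of these spheres is $N$-regular. In particular $e_{N-1}(m)\le E_1$ if $N\ge2$.
\end{lemma}

\begin{proof}
The spheres with $h=O(y^N)$ form a second countable complex space \cite{Dou}, whose Zariski tangent space at $h$ is $H^0(h^*TM(-N[0]))$. It is a countable union of complex manifolds. By Sard's theorem, one of the given $b$ is a regular value of the leading coefficient on each of them. For the corresponding $h$, the bundle $h^*TM(-N[0])$ is generated at $0$ by global sections. So all summands of $h^*TM$ have degree at least $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
There is $\eps_0>0$ such that $\mathcal N$ contains all holomorphic maps bounded by $\eps_0$ in the chart. In case (b), apply the hypothesis along $(N+1)[0]$ to $f=y^Nb$, with $|b|\le\eps_0$. Lemma \ref{sard} gives $e_{N-1}(m)\le s(N+1)+C$. Letting $N\to\infty$ yields $\sigma(m)\le s$.

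In case (a) we use a topological argument of the kind common for nonlinear widths \cite{DHM}. For small $\delta$, the condition $d(h_f,f)<\delta$ implies $|h_f-f|\le C_1\delta$ on $K$ in the chart. Consider
\[
f_c=\sum_{j=0}^Nc_j(y/\rho)^j,\qquad\max_j|c_j|\le2C_1\delta,
\]
where $N$ is the largest integer with $2C_1\delta\rho^{-N}/(1-\rho)\le\eps_0$. These maps lie in $\mathcal N$, and
\[
N=\capa(K,U)\log(1/\delta)+O(1).
\]
Let $\Phi(c)$ be the vector of the first $N+1$ Taylor coefficients of $h_{f_c}$ in the variable $y/\rho$. It is continuous in $c$, and Cauchy's inequalities give $\max_j|\Phi(c)_j-c_j|\le C_1\delta$.

Let $\max_j|c^*_j|\le C_1\delta$. Brouwer's theorem, applied to $c\mapsto c^*+c-\Phi(c)$, shows that $c^*$ is a value of $\Phi$. Taking $c^*=(0,\dots,0,b)$, we can apply Lemma \ref{sard}. Thus $e_{N-1}(m)\le sN+O(1)$, and $\sigma(m)\le s$.
\end{proof}

\subsection{Arbitrary choices of approximants}

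\begin{proof}[Proof of Theorem \ref{worst}]
Since $O$ is small, the $J$-holomorphic maps $U\to\overline O$ form a compact set, by Gromov's Schwarz lemma \cite{Gro,Sik}. Their restrictions to compact subsets extend continuously to $\Sigma$. Finitely many neighbourhoods from Theorem \ref{main} cover this set, which gives the upper bound.

For the lower bound fix $0<\kappa<\capa(K,U)$. Apply Lemma \ref{blaschke}, with $k=1$, to a large multiple of the divisor in Lemma \ref{capacity}(b). After multiplication by a constant we obtain a holomorphic function $b$ on $U$ with $|b|<1$. It has $N_1\ge1$ zeros, all interior to $K$, and $|b|>2e^{-N_1/\kappa}$ near $\partial K$.

Put $l=\lfloor\kappa\log(1/\delta)/N_1\rfloor$ and $N=lN_1$, so that $|b^l|\ge2^l\delta$ near $\partial K$. Let $\iota:\dd\to O$ be a small embedded $J$-holomorphic disc with $\iota(0)=m$; such discs exist in every direction \cite{Sik}. Take $f=\iota\circ b^l$, and let $h:\Sigma\to M$ be $J$-holomorphic and $\delta$-close to $f$ on $K$. Since $N\sim\kappa\log(1/\delta)$, it suffices to prove $E(h)\ge cN-O(1)$.

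In a chart centred at $m$ in which $J(0)=i$, the function $\log|V|+C_2|V|$ is $J$-plurisubharmonic near $0$ for large $C_2$. This is Chirka's lemma \cite[Lemma 1.4]{IR}. Cutting it off gives a compactly supported function $\psi$ on $M$ with $\Delta(\psi\circ h)\ge-C_3h^*\omega$ as measures. Let $\chi$ be a cut-off function supported in $K$ and equal to $1$ away from a thin neighbourhood of $\partial K$. On the support of $d\chi$ we have $\psi\circ h=l\log|b|+O(1)$. Therefore
\[
2\pi N+O(1)=\int\chi\,\Delta(\psi\circ h)=-\int(1-\chi)\,\Delta(\psi\circ h)\le C_3E(h).
\]
This gives $c=2\pi/C_3$.

Finally, let $H$ be as in the statement, with multiplicity $\nu$ at $m$. Choose $\iota$ small and not tangent to the tangent cone of $H$. Then the distance from $\iota(t)$ to $H$ is at least a constant times $|t|$. For small $\delta$, the short geodesic homotopy from $f|_K$ to $h|_K$ keeps $\partial K$ away from $H$. So $h|_K$ has intersection number $\nu N$ with $H$. All other intersections of $h$ with $H$ are positive (see \cite[\S2.6]{MS} for $n=2$). Hence $E(h)=h\cdot H\ge\nu N$.
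\end{proof}

\end{document}
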